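# Combining samplings by adding twins: a short proof of the Bodirsky–Greiner theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodirsky and Greiner proved that equality-matching samplings of two theories without pp-algebraicity, in disjoint signatures, combine into an equality-matching sampling of the union. Its size is the product of the two sizes. We give a simpler proof of the full theorem by changing the product construction. In the new product, two points with the same $i$-th coordinate are twins for the $i$-th signature. The hard direction then becomes a short induction: delete one twin and put it back.

## 1. The theorem

All signatures are finite and relational. We use the same letter for a structure and its domain. Substructures are induced and may be empty. Models are nonempty, as usual; this convention matters only for formulas without variables.

A *system* is a finite, possibly empty, conjunction of atomic formulas ($R(x_1,\dots,x_r)$, $x=y$ or $\bot$) and disequalities $x\neq y$. The following definitions are from [3].

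An *equality-matching sampling* for a $\tau$-theory $T$ is a sequence $(S_n)_{n\in\mathbb N}$ of finite sets of finite $\tau$-structures, called *samples*, with this property: a system with at most $n$ variables has a solution in some model of $T$ if and only if it has a solution in some member of $S_n$. We put $|S_n|=\sum_{B\in S_n}|B|$. The sampling is *computable in polynomial time* if $S_n$ can be computed in time polynomial in $n$.

A formula is *primitive positive (pp)* if it is a conjunction of atomic formulas, possibly with some variables existentially quantified. A structure has *no pp-algebraicity* if every pp-formula $\theta(y)$ with parameters that has a solution outside its set of parameters has infinitely many solutions.

**Theorem 1** (Bodirsky and Greiner [3, Theorem 3.8]). *Let $T_1,T_2$ be theories with disjoint finite relational signatures $\tau_1,\tau_2$, all of whose models have no pp-algebraicity. Let $(O_n)$ and $(P_n)$ be equality-matching samplings for $T_1$ and $T_2$. Then $T_1\cup T_2$ has an equality-matching sampling $(L_n)$ with $|L_n|=|O_n|\cdot|P_n|$ for all $n$. If $(O_n)$ and $(P_n)$ are computable in polynomial time, so is $(L_n)$.*

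## 2. Previous work and what is new

Bodirsky, Macpherson and Thapper [5] introduced sampling to reduce infinite-domain constraint satisfaction problems to finite ones. Bodirsky and Greiner [3] extended it to theories. They used Theorem 1 to obtain tractable combinations that the conditions of Nelson and Oppen [7] do not cover. See [4, Section 1.5] for later uses of sampling.

The only previous proof of Theorem 1 that I know is the original one. It forms products of samples, in which a tuple may belong to a relation only if *both* projections are injective on its entries. The hard direction turns a solution in such a product into a solution in a model. It proceeds as follows.

1. Substitute variables until the solution is injective.
2. Choose a maximal set of variables that collide in one coordinate, and decompose the formula into one piece for each of them.
3. Pass from the sample to a model, and separate these variables using the absence of pp-algebraicity.
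4. Return to a possibly different sample, and rebuild a solution in a new product.
5. Repeat steps 2–4 in both coordinates until no collisions remain.
6. Pass to models once more, and superpose them.

**What is new** is a different product and the argument it permits. For a relation of $\tau_i$ we require only the $i$-th projection to be injective. Points with the same $i$-th coordinate then become interchangeable for $\tau_i$. This fails in the product of [3]: an edge from $a$ to $a'\neq a$ gives an edge from $(a,b)$ to $(a',b')$ when $b\ne b'$, but none from $(a,b')$ to $(a',b')$.

With this symmetry, Lemma 2 below replaces steps 1–5. Its proof extends an injective map by one point. No solution is repaired, no value once chosen is changed, and we never return from a model to a sample. Each theory is treated without reference to the other.

The domain of the product, the easy direction, and the use of no pp-algebraicity to find fresh elements come from [3]. The final superposition is the standard Nelson–Oppen argument [7, 2], and we give it in full. Adding twins is the familiar vertex duplication of graph theory. Connections between duplication, blow-ups and algebraicity appear in [1] and [8].

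The only outside result used to prove Theorem 1, here as in [3], is the downward Löwenheim–Skolem theorem [6, Section 3.1]: *every finite subset of an infinite structure with countable signature lies in a countably infinite elementary substructure.*

## 3. The proof

A *fact* of a structure $X$ is an expression $R(u_1,\dots,u_r)$ with $(u_1,\dots,u_r)\in R^X$. We say that $X$ *injects* into $Y$ if some injective map $X\to Y$ takes facts to facts.

For finite $X$, these maps are the solutions of a system whose variables are the elements of $X$: take all facts of $X$ and all disequalities between distinct elements. So if $(S_n)$ is an equality-matching sampling for $T$ and $|X|\le n$, then

$$X\text{ injects into a member of }S_n\iff X\text{ injects into a model of }T. \tag{1}$$

### The construction

Fix $n$. For $B_1\in O_n$ and $B_2\in P_n$, let $B_1*B_2$ have domain $B_1\times B_2$, with projections $\pi_1,\pi_2$. For $R\in\tau_i$, declare $R(u_1,\dots,u_r)$ to be a fact of $B_1*B_2$ exactly when

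$$R(\pi_iu_1,\dots,\pi_iu_r)\text{ is a fact of }B_i\quad\text{and}\quad \pi_i\text{ is injective on the set }\{u_1,\dots,u_r\}. \tag{2}$$

Let $L_n$ consist of disjoint copies of these structures, one for each pair $(B_1,B_2)$.

**Lemma 2.** *Every substructure $X$ of the $\tau_i$-reduct of $B_1*B_2$ with $|X|\le n$ injects into a model of $T_i$.*

*Proof.* We use induction on $|X|$. If $\pi_i$ is injective on $X$, then it injects $X$ into $B_i$, and (1) applies.

Otherwise, choose distinct $x,y\in X$ with $\pi_ix=\pi_iy$. By induction, some map $f$ injects $X\setminus\{y\}$ into a model $A$ of $T_i$. Let $\theta(y)$ be the conjunction of $y=y$ and all facts of $X$ that contain $y$, with each element $z\neq y$ replaced by the parameter $f(z)$.

By (2), none of these facts contains $x$, and each becomes a fact of $X\setminus\{y\}$ when $y$ is replaced by $x$. Hence $f(x)$ satisfies $\theta$ and, since $f$ is injective, is not one of its parameters. As $A$ has no pp-algebraicity, $\theta$ has infinitely many solutions. Extend $f$ by sending $y$ to a solution outside the image of $f$. ∎

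### Proof of Theorem 1

Let $\Phi$ be a system with at most $n$ variables.

*From a sample to a model.* Let $h$ solve $\Phi$ in $B_1*B_2$, and let $X$ be the substructure on the image of $h$. By Lemma 2, the $\tau_i$-reduct of $X$ injects into a model $A_i$ of $T_i$, for $i=1,2$. Applying no pp-algebraicity to $y=y$ shows that $A_i$ is infinite. By Löwenheim–Skolem we may take it to be countably infinite.

Rename elements so that $A_1$ and $A_2$ both have domain $X\sqcup\mathbb N$ and both injections are the inclusion of $X$. Since the signatures are disjoint, the relations of $A_1$ and $A_2$ together form a model of $T_1\cup T_2$. Every fact of $X$ holds in this model, so $h$ solves $\Phi$ in it.

*From a model to a sample.* Let $g$ solve $\Phi$ in a model of $T_1\cup T_2$. Let $\Phi_i$ consist of the conjuncts of $\Phi$ with a symbol from $\tau_i$, together with all equalities and disequalities between variables of $\Phi$ that $g$ satisfies. The given samplings are equality-matching, so $\Phi_1$ has a solution $h_1$ in some $B_1\in O_n$, and $\Phi_2$ has a solution $h_2$ in some $B_2\in P_n$.

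Put $h=(h_1,h_2)$. The maps $g,h_1,h_2,h$ identify exactly the same variables. Thus $h$ satisfies the equalities and disequalities of $\Phi$, and both projections are injective on its image. By (2), $h$ solves $\Phi$ in $B_1*B_2$.

*Size and time.* We have
$$|L_n|=\sum_{B_1\in O_n}\sum_{B_2\in P_n}|B_1|\,|B_2|=|O_n|\cdot|P_n|.$$
To compute $L_n$, test (2) for every pair of samples, every symbol and every tuple. The signatures are fixed, so this takes time polynomial in the lengths of the encodings of $O_n$ and $P_n$. ∎

## 4. Complements

Nothing in this section is needed for Theorem 1.

**The original samples.** Our proof also shows that the product of [3] is correct. Its relations are subsets of ours, so every solution in it is a solution in $B_1*B_2$ and yields a solution in a model. Conversely, both projections are injective on the image of the solution $(h_1,h_2)$ built above, so this is also a solution in the product of [3]. Applications that rely on those particular samples are therefore covered.

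**More theories.** Letting $i$ range over $1,\dots,k$, the same proof combines any fixed number $k$ of theories. This recovers the conclusion of [3, Remark 3.9].

**The exact hypothesis.** For a finite structure $X$ and $x\in X$, let $X^x$ be obtained by adding a *twin* of $x$. That is, add a new element $y$, and for each fact containing $x$ add the fact obtained by replacing every occurrence of $x$ by $y$. Say that $T$ *admits twins* if, whenever a finite $X$ injects into a model of $T$, every $X^x$ also injects into a model of $T$.

The inductive step of Lemma 2 shows that a theory whose models have no pp-algebraicity admits twins. The converse fails. The theory of strict linear orders has finite models, but it admits twins, since one can insert $y$ immediately after $x$. This weaker property is exactly what the construction needs.

**Proposition 3.** *Let $(O_n)$ be an equality-matching sampling for an arbitrary theory $T_1$. The following are equivalent.*

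*(a) $T_1$ admits twins.*

*(b) For every theory $T_2$ in a disjoint signature that admits twins, and every equality-matching sampling $(P_n)$ for $T_2$, the sequence $(L_n)$ of Section 3 is an equality-matching sampling for $T_1\cup T_2$.*

*Proof.* Assume (a). Section 3 uses no pp-algebraicity in two places. The first is the inductive step of Lemma 2. There $X\cong(X\setminus\{y\})^x$ by (2), so admitting twins suffices.

The second is to make the models $A_i$ infinite. Suppose a finite $X$ injects into a model of $T_i$. Take a finite nonempty substructure of that model containing the image of $X$, and add twins repeatedly. This shows that, for every $m$, the structure $X$ injects into a model of $T_i$ with at least $m$ elements. By the compactness theorem it injects into an infinite one. So (b) holds.

Assume (b). Take for $T_2$ the theory of infinite sets in the empty signature, which admits twins. Let $P_n$ consist of the single set $\{0,\dots,n\}$. Suppose a finite $X$ injects into a model of $T_1$, let $x\in X$, and put $n=|X|+1$. By (1), some map $f$ injects $X$ into some $B\in O_n$. No fact of $X^x$ contains both $x$ and its twin $y$. Hence, by (2), the map
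$$z\mapsto(f(z),0)\quad(z\in X),\qquad y\mapsto(f(x),1)$$
injects $X^x$ into $B*\{0,\dots,n\}$. By (1), applied to $(L_n)$, the structure $X^x$ injects into a model of $T_1\cup T_2$, which is a model of $T_1$. ∎
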